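# The kernel of the Kirwan map over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeffrey, Mare and Woolf proved, with complex coefficients and at a regular level, that the kernel of the Kirwan map of a Hamiltonian torus action is the sum of the kernels of the equivariant Kirwan maps of generic circles. We prove this over $\mathbb Z$, at any level, when the stabilizers on that level have cyclic component groups. The condition is sharp: every non-cyclic finite abelian group is the stabilizer in a counterexample. We also extend the formula to a resolution of the cohomology of the quotient, and prove an integral kernel formula for nonabelian groups.

## 1. Introduction

Let a torus $T$ of dimension $r\ge1$ act on a compact symplectic manifold $M$ with moment map $\mu$, and put $Z=\mu^{-1}(0)$. We do not assume that $0$ is a regular value. Cohomology has coefficients in a commutative Noetherian ring $\Lambda$, and $R=H^*(BT)=\Lambda[u_1,\dots,u_r]$. The Kirwan map, and the equivariant Kirwan map of a circle $S\subset T$, are the restrictions
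$$\kappa:H_T^*(M)\to H_T^*(Z),\qquad \kappa_S:H_T^*(M)\to H_T^*(\mu_S^{-1}(0)).$$
At a regular level, $H_T^*(Z)$ is the cohomology of the orbifold $M/\!/T$.

Call $S$ *generic* if $M^S=M^T$ and $\mu_S(F)\neq0$ for every fixed component $F$ with $\mu(F)\ne0$. At a regular level this is the definition in [JMW]. We study the formula
$$\ker\kappa=\sum_{S\text{ generic}}\ker\kappa_S.\tag{$*$}$$

For $\xi\in\mathfrak t$ write $\mu^\xi=\langle\mu,\xi\rangle$ and $M_\xi=\{\mu^\xi\le0\}$. Let $I_\xi\subset J_\xi$ be the ideals of classes in $H_T^*(M)$ that vanish on $M_\xi$ and on $M_\xi\cap M^T$, respectively. Put $I=\sum_\xi I_\xi$.

### Previous results

In characteristic zero, $\kappa$ is onto [Ki]. At a regular level, Tolman and Weitsman [TW] proved $\ker\kappa=\sum J_\xi$, Goldin [Go] described $\ker\kappa_S$, and $(*)$ is Theorem 1.2 of [JMW]. Nonabelian versions appear in [Br], [Ma], [TW] and [JMW], and for Chow rings of linear actions in [ES]. There is a K-theoretic analogue [HL].

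Over $\mathbb Z$, Tolman and Weitsman computed the kernel for circles under torsion hypotheses, and for higher-rank tori acting quasi-freely on all of $M$. Integral surjectivity can fail for orbifold quotients [Ho]. Bai and Pomerleano [BP] proved integral equivariant formality. Pomerleano and Teleman [PT] proved that at a regular level, also for nonabelian groups, the Kirwan map is split surjective after inverting the orders of the stabilizers on that level. To my knowledge, the kernel has not been determined in that generality, even for free torus quotients.

### New results

Let $d$ be the largest $p$-rank of $\pi_0(T_z)$, over all $z\in Z$ and all primes $p$ not invertible in $\Lambda$. Put $d=0$ if there are no such $z$ or $p$. Consider the condition

**(TF)** $H^*(M^T;\Lambda)$ is torsion-free as an abelian group.

Put $e=\max(d-1,0)$ if (TF) holds, and $e=d$ otherwise.

**Theorem A.**

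1. Formula $(*)$ holds if $e\le1$. It also holds if $e\le2$ and $H^{\rm odd}(M^T)=0$.
2. If $e=0$, then $\kappa$ is onto.
3. The right side of $(*)$ always equals $I$. Under (TF), $I_\xi=J_\xi$ for every $\xi$.

For $\Lambda=\mathbb Z$ this gives the following, with no condition on stabilizers outside $Z$.

- If $T$ acts freely on $Z$, then $H^*(M/\!/T;\mathbb Z)=H_T^*(M;\mathbb Z)/I$.
- If every $\pi_0(T_z)$, $z\in Z$, is cyclic, then $(*)$ holds. If (TF) also holds, then $H_T^*(Z;\mathbb Z)=H_T^*(M;\mathbb Z)/\sum J_\xi$. No primes are inverted.
- If the fixed points are isolated and $r\le3$, then $\ker\kappa=\sum J_\xi$ at every level.

Theorem A comes from a statement about all the higher relations among the ideals $I_\xi$. Choose a complete fan $\Sigma$ of pointed polyhedral cones in $\mathfrak t$ such that each $\langle\mu(F),\cdot\rangle$ has constant sign ($+$, $0$ or $-$) on the relative interior of each cone. We will show that $I_\xi$ depends only on the cone $\sigma$ whose relative interior contains $\xi$, and that $I_\tau\subset I_\sigma$ when $\tau$ is a face of $\sigma$. Moreover $A_\sigma:=H_T^*(M)/I_\sigma$ equals $H_T^*(M_\xi)$. The projections, with incidence signs, make
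$$D^s=\bigoplus_{\dim\sigma=s}A_\sigma\qquad(0\le s\le r)$$
a complex of graded $R$-modules.

**Theorem B.** We have $H^r(D)=H_T^*(M)/I$, and there is a spectral sequence
$$E_2^{s,q}=H^s(D)^q\ \Longrightarrow\ H_T^{s+q-r}(Z)$$
whose edge map at $s=r$ is induced by $\kappa$. Moreover
$$H^s(D)=0\quad\text{for }s<r-e.$$
In particular, if $e=0$ there is an exact sequence
$$0\to H_T^*(M)\to\bigoplus_{\dim\sigma=1}A_\sigma\to\cdots\to\bigoplus_{\dim\sigma=r}A_\sigma\to H_T^*(Z)\to0 .$$
If $e=1$, the cokernel of $\kappa$ in degree $q$ is $H^{r-1}(D)^{q+1}$.

Over a field, the exact sequence is a free resolution over $R$. It appears to be new even over $\mathbb C$, where $e=0$ always.

**Theorem C.** For every non-cyclic finite abelian group $\Gamma$ there is an example in which $0$ is a regular value, every stabilizer on $Z$ is $\Gamma$, and $(*)$ fails over $\mathbb Z$. For $\Gamma=(\mathbb Z/p)^2$ one can take $r=2$. For $\Gamma=(\mathbb Z/p)^3$ one can take $r=3$ with (TF) satisfied.

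So the bound $e\le1$ is optimal, both with and without (TF).

Now let a compact connected group $K$ with maximal torus $T$ act on $M$ with moment map $\mu_K$. Put $Z_K=\mu_K^{-1}(0)$, and let $\kappa_K:H_K^*(M)\to H_K^*(Z_K)$ be restriction. Let $\partial:H_T^*(M)\to H_K^*(M)$ be integration along the fibre $K/T$. The *torsion index* $t(K)$ is the positive generator of $\partial H^{\dim K/T}(BT;\mathbb Z)\subset\mathbb Z$. It equals $1$ for products of the groups $U(n)$, $SU(n)$ and $Sp(n)$ [De].

**Theorem D.** Suppose that the stabilizers on $Z_K$ are finite, and that their orders and $t(K)$ are invertible in $\Lambda$. Then
$$\ker\kappa_K=\partial(\ker\kappa)=\sum_{S\text{ generic}}\partial(\ker\kappa_S).$$
If $\Lambda\supset\mathbb Q$, no hypothesis on stabilizers is needed.

Nothing is assumed about the zero level for $T$. Over $\mathbb C$, $\partial$ is antisymmetrization divided by the product of the positive roots. Thus Theorem D extends the kernel formula of [JMW, §5], and it holds over $\mathbb Z$ for every free quotient by a product of unitary groups.

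**Sources of the methods.** The idea of running the Atiyah–Bott argument [AB] in a complex-oriented theory and then returning to ordinary cohomology is due to [PT]. Section 2 is a variant of it. Section 3 is a Fourier–Sato transform. Section 4 uses depth and localization in the spirit of the acyclicity lemma [PS] and the Atiyah–Bredon sequence, whose integral form is in [FP]. The Morse induction in Section 6 is modelled on [TW].

## 2. Half-spaces with arbitrary coefficients

Write $X_{hG}$ for the Borel construction. For the spaces considered here it has finite type, so its cohomology commutes with the flat extension $\Lambda\to\Lambda\otimes\mathbb Z_p$, where $\mathbb Z_p$ is the ring of $p$-adic integers. Exactness and inclusions of subgroups can be checked after tensoring with every $\mathbb Z_p$. For such assertions we may therefore assume that $\Lambda$ is a $\mathbb Z_p$-algebra, not necessarily Noetherian.

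Let $E$ be $p$-completed complex cobordism. The letter $h$ denotes any theory $E\wedge P$ with $P$ a finite spectrum, and $h_G^*(X)=h^*(X_{hG})$.

**Lemma 1.** Let $G$ be a compact Lie group, $X$ a $G$-space of the homotopy type of a finite $G$-complex, and $V\to X$ a complex $G$-bundle. Suppose that a central circle $S$ acts trivially on $X$ and fixes no nonzero vector of $V$. Then the Euler class $\operatorname{eu}(V)$ acts injectively on $h_G^*(X)$.

*Proof.* Multiplication $S\times G\to G$ induces a map $m:BS\times X_{hG}\to X_{hG}$ that restricts to the identity of $X_{hG}$. For a connected finite subcomplex $Y\subset X_{hG}$ we have $h^*(BS\times Y)=h^*(Y)[[x]]$. On this space
$$m^*\operatorname{eu}(V)=g+n,\qquad g=\prod_j[k_j](x).$$
Here the $k_j\ne0$ are the weights of $S$, and $[k](x)$ is the $k$-series of the formal group law. The term $n$ has coefficients in the nilpotent ideal $\widetilde E^*(Y)$.

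By Landweber's filtration theorem [La], $h^*(Y)$ has a finite filtration whose quotients are shifts of the domains $E^*$ and $E^*/(p,v_1,\dots,v_{i-1})$, $1\le i<\infty$. Over each of these domains, $[k](x)\neq0$ for $k\ne0$. In the first case its leading term is $kx$. In the second, $[p](x)=v_ix^{p^i}+\cdots$, and $[k]$ is a composite of copies of $[p]$ and an automorphism. Hence $g$ acts injectively on $h^*(Y)[[x]]$. So does $g+n$, because $n$ is nilpotent.

Thus $\operatorname{eu}(V)a=0$ implies $a|_Y=0$ for every finite $Y$. The groups $h^q(Y)$ are finitely generated $\mathbb Z_p$-modules, hence compact. So Milnor's $\lim^1$ term vanishes, and $a=0$. ∎

Let $K$ be compact and connected, with moment map $\mu_K$ on $M$. We use Morse theory for two kinds of function $f$: a component $\mu_K^\xi$ with $\xi$ central, and $|\mu_K|^2$. Let $c<c'$ be consecutive critical values, allowing $c'=\infty$. Let $C$ be the critical set at level $c$ and $\nu$ its negative bundle, which is complex. By [Ki], restriction to a small disc bundle and the Thom isomorphism give
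$$h_K^*(\{f<c'\},\{f<c\})\cong h_K^*(\mathbb D\nu,\mathbb D\nu\setminus C)\cong h_K^*(C).\tag{1}$$
We suppress degree shifts. The same holds in ordinary cohomology.

For $f=\mu_K^\xi$, the sets $\{f<c'\}$ and $\{f\le a\}$ with $c\le a<c'$ deformation retract equivariantly onto $\{f\le c\}$. For $f=|\mu_K|^2$ this is true at $c=0$ [Le].

Lemma 1 applies to $\nu$. For $\mu_K^\xi$, take a general circle in the closure of $\exp(\mathbb R\xi)$. For $|\mu_K|^2$, the critical sets have the form $K\times_LB_\beta$ recalled in Section 6, and one takes $G=L$ and a general circle in the closure of $\exp(\mathbb R\beta)$.

**Lemma 2.**

(a) The maps $h_K^*(M,\{f<c\})\to h_K^*(C)$ given by (1) are onto. So is $h_K^*(M)\to h_K^*(\mu_K^{-1}(0))$.

(b) For a torus, $h_T^*(M_\xi)\to h_T^*(M_\xi\cap M^T)$ is injective.

*Proof.* The composite $h_K^*(C)\to h_K^*(\{f<c'\})\to h_K^*(C)$ is multiplication by $\operatorname{eu}(\nu)$. By Lemma 1 we get exact sequences
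$$0\to h_K^*(C)\to h_K^*(\{f<c'\})\to h_K^*(\{f<c\})\to0 .$$
So $h_K^*(M)$ surjects onto the cohomology of each sublevel set. The connecting map of the triple $(M,\{f<c'\},\{f<c\})$ factors through that of the pair $(M,\{f<c'\})$, and hence vanishes. This proves (a).

By induction, a class on a sublevel set is determined by its restrictions to the critical sets there. Taking a component whose critical set is the fixed set shows that $h_T^*(N)\to h_T^*(N^T)$ is injective for every compact Hamiltonian $T$-manifold $N$. Apply this to the critical manifolds of $\mu^\xi$ to obtain (b). ∎

For a $\mathbb Z_p$-algebra $\Lambda$, the Thom map makes $H\Lambda$ an $E$-module. Call an ordinary cohomology class of a space or pair *tame* if it equals $\theta(\alpha)$ for some $h$-class $\alpha$ and some $E$-module map $\theta:h=E\wedge P\to H\Lambda$, with $P$ finite.

Such maps $\theta$ commute with pullbacks, complex Thom isomorphisms, complex-oriented Gysin maps, and multiplication by Chern classes. These operations therefore preserve tameness. Sums of tame classes are tame, by taking wedges of the spectra $P$. Every class on a finite complex $Y$ is tame: take for $P$ a shift of $\Sigma^\infty Y_+$ and for $\alpha$ the unit map.

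**Proposition 3.** For every coefficient ring:

(a) $H_T^*(M)\to H_T^*(M_\xi)$ is onto.

(b) $H_T^*(M_\xi)$ has a finite filtration by $R$-submodules whose quotients are shifts of modules $H^*(F)\otimes_\Lambda R$, with $F$ a fixed component.

(c) If $M_\eta\cap M^T\subset M_\xi\cap M^T$, then $I_\xi\subset I_\eta$.

If $\Lambda$ is a $\mathbb Z_p$-algebra, every class in $H_T^*(M)$ is tame.

*Proof.* First let $\Lambda$ be a $\mathbb Z_p$-algebra. Let $c_1<\dots<c_k$ be the critical values of $\mu^\xi$, with critical sets $N_j$. Put $M^j=\{\mu^\xi\le c_j\}$ and $M^0=\emptyset$.

Suppose that all classes in each $H_T^*(N_j)$ are tame. By (1) and Lemma 2(a), every class in $H_T^*(M^j,M^{j-1})$ then lifts to a tame class in $H_T^*(M,M^{j-1})$. Hence the sequences
$$0\to H_T^*(M,M^j)\to H_T^*(M,M^{j-1})\to H_T^*(N_j)\to0\tag{2}$$
are exact. By descending induction, all classes in every $H_T^*(M,M^j)$ are tame.

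The supposition holds when the critical set is $M^T$, since $H_T^*(F)=H^*(F)[u_1,\dots,u_r]$. Taking $j=0$ shows that all equivariant classes on any compact Hamiltonian $T$-manifold are tame. This applies to the $N_j$, so the supposition holds for every $\xi$.

Now (2) is exact for every coefficient ring, and it gives (a). It also filters $H_T^*(M_\xi)$ with quotients $H_T^*(N_j)$. Applying it to a general component of the moment map on each $N_j$ gives (b).

For (c) we may again assume that $\Lambda$ is a $\mathbb Z_p$-algebra. A class in $I_\xi$ comes from a tame class of the pair $(M,M_\xi)$, so it equals $\theta(\alpha)$ with $\alpha|_{M_\xi}=0$. Then $\alpha$ vanishes on $M_\eta\cap M^T$. By Lemma 2(b) it vanishes on $M_\eta$, and hence so does $\theta(\alpha)$. ∎

Parts (a) and (c) justify the definition of the complex $D$.

We use the following form of the localization theorem [tD, III.3]. Let $A\subset T$ be a closed subgroup and $X\subset M$ a compact invariant set. Then
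$$H_T^*(X)\to H_T^*(X^A)\ \text{ is an isomorphism after inverting all }c_1(\chi)\text{ with }\chi|_A\ne1.\tag{3}$$
Here $\chi$ runs over characters of $T$. The theorem applies because each stabilizer outside $X^A$ lies in the kernel of such a character.

**Proof of Theorem A(3).** Let $\xi$ span the Lie algebra of $S$. The closed sets $M_{\pm\xi}$ cover $M$ and meet in $\mu_S^{-1}(0)$. Thus
$$H_T^*(M,\mu_S^{-1}(0))=H_T^*(M,M_\xi)\oplus H_T^*(M,M_{-\xi}),$$
and $\ker\kappa_S=I_\xi+I_{-\xi}$. Each $I_\eta$ lies in $I_\sigma$ for some maximal cone $\sigma$, and the interior of $\sigma$ contains a generator of a generic circle. So the right side of $(*)$ is $I$.

Under (TF), Proposition 3(b) shows that $c_1(\chi)$ acts injectively on $H_T^*(M_\xi)$ for every $\chi\ne1$. By (3) with $A=T$, restriction to $M_\xi\cap M^T$ is injective. Hence $I_\xi=J_\xi$. ∎

## 3. The spectral sequence

In any bounded range of degrees we may replace $ET$ by $(S^{2n+1})^r$ with $n$ large. Borel constructions of compact spaces are then compact. We use sheaf cohomology, which agrees with singular cohomology on $M_\xi$ and $Z$ because these are equivariant neighbourhood retracts.

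Consider the closed set
$$W=\{(\xi,x)\in\mathfrak t\times M:\ \mu^\xi(x)\le0\}.$$
The fibres of $W_{hT}\to M_{hT}$ are equal to $\mathfrak t$ over $Z_{hT}$ and are closed half-spaces elsewhere. A closed half-space has zero compactly supported cohomology. So restriction to $\mathfrak t\times Z_{hT}$ gives
$$H_c^{n}(W_{hT})\cong H_T^{n-r}(Z).\tag{4}$$

The other projection $\pi:W_{hT}\to\mathfrak t$ is proper. Put $\mathcal H_M^q=R^q\pi_*\Lambda$. Its stalk at $\xi$ is $H_T^q(M_\xi)$. By Proposition 3, restriction from $\mathfrak t\times M$ presents $\mathcal H_M$ as the quotient of the constant sheaf $H_T^*(M)$ by the subsheaf with stalks $I_\xi$. It is therefore constant, with value $A_\sigma$, on the relative interior of $\sigma$, and its generization maps are the projections. Filtering $\mathfrak t$ by the skeleta of $\Sigma$ gives
$$V^s(M):=H_c^s(\mathfrak t;\mathcal H_M)=H^s(D).$$
In particular, these modules do not depend on $\Sigma$. The Leray spectral sequence of $\pi$ with compact supports, together with (4), is the spectral sequence of Theorem B.

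Compare it with the spectral sequence of $\mathfrak t\times M_{hT}\to\mathfrak t$. The latter consists of the single column $H_T^*(M)$ at $s=r$, and its cellular complex surjects onto $D$ with kernel $\bigoplus I_\sigma$. Hence
$$H^r(D)=H_T^*(M)\Big/\sum_{\dim\sigma=r}I_\sigma=H_T^*(M)/I.$$
Under (4), the map of abutments is $\kappa$. This identifies the edge map.

## 4. The vanishing theorem

**Lemma 4.** Suppose that $\xi_0\ne0$ and $\mu^{\xi_0}\ge0$ on $M$. Let $N=\{\mu^{\xi_0}=0\}$, a possibly empty compact symplectic $T$-submanifold. Then restriction $V^s(M)\to V^s(N)$ is an isomorphism for all $s$.

*Proof.* By base change for the direct image with compact supports along $\mathfrak t\to\mathfrak t/\mathbb R\xi_0$, it suffices to show that $\mathcal H_M\to\mathcal H_N$ induces an isomorphism on $H_c^*$ of each line $\xi+\mathbb R\xi_0$.

As $t$ increases, the compact sets $M_{\xi+t\xi_0}$ decrease, and their intersection is $N_\xi$. Each fixed component lies in $M_{\xi+t\xi_0}$ for all $t$, for no $t$, or for $t$ in a closed half-line $(-\infty,t']$. By Proposition 3(c), the ideals $I_{\xi+t\xi_0}$ take constant values $I^0\subset\dots\subset I^k$ on intervals
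$$(-\infty,t_1],\ (t_1,t_2],\ \dots,\ (t_k,\infty).$$
By continuity of cohomology, $H_T^*(N_\xi)=H_T^*(M)/I^k$.

So on this line $\mathcal H_M\to\mathcal H_N$ is onto, and its kernel has stalks $I^k/I_{\xi+t\xi_0}$. Filter the kernel by the images of the constant sheaves $I^j$. The $j$-th quotient is the constant sheaf $I^j/I^{j-1}$ on $(-\infty,t_j]$, extended by zero. Its compactly supported cohomology vanishes. ∎

**Lemma 5.** Suppose that $M$ is connected and that $\mu^\xi$ takes both signs for every $\xi\ne0$. Then some point of $Z$ has finite stabilizer.

*Proof.* Since $\mu(M)$ is convex [At], there is a point $z\in Z$. Let $H=T_z$. The local normal form [GS] identifies a neighbourhood of its orbit with a neighbourhood of the zero section in $T\times_H(\mathfrak h^\circ\times\mathbb C^n)$, with
$$\mu[g,a,v]=a+\tfrac12\sum|v_j|^2\alpha_j .$$
The $\alpha_j\in\mathfrak h^*$ are the slice weights, up to a common sign.

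Suppose that some nonzero $\xi\in\mathfrak h$ had all $\alpha_j(\xi)\ge0$. Then $z$ would be a local minimum of $\mu^\xi$, hence a global minimum [At], contrary to the hypothesis. So the $\alpha_j$ generate $\mathfrak h^*$ as a cone. They therefore span $\mathfrak h^*$ and satisfy a relation $\sum b_j\alpha_j=0$ with all $b_j>0$. For small $\delta>0$, a point $[1,0,v]$ with $|v_j|^2=\delta b_j$ lies in $Z$ and has finite stabilizer. ∎

**Proof that $V^s(M)=0$ for $s<r-e$.** Regard $d$ as an upper bound for the $p$-ranks. This bound and (TF) both pass to compact invariant symplectic submanifolds whose fixed sets are unions of components of $M^T$. All submanifolds used below are of this kind. We induct on $\dim M+r$. The case $r=0$ is trivial, and we may assume that $M$ is connected.

*Case 1: some circle $S$ acts trivially.* Then $\mu_S$ is constant. If it is nonzero, Lemma 4 applies with $N=\emptyset$. If it is zero, write $T=S\times T'$. The component groups of the stabilizers are the same for $T$ and $T'$, and $\mathcal H_M$ is pulled back from $\mathfrak t'$. Thus $V_T^s(M)=V_{T'}^{s-1}(M)[u]$, and induction applies.

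*Case 2: no circle acts trivially, but $\mu^{\xi_0}\ge0$ for some $\xi_0\ne0$.* Then $\mu^{\xi_0}$ is not constant, and Lemma 4 replaces $M$ by a manifold of smaller dimension.

*Case 3: every $\mu^\xi$ with $\xi\ne0$ takes both signs.* Choose $z\in Z$ with $T_z$ finite, by Lemma 5. Suppose that the least $s$ with $V^s(M)\ne0$ satisfies $s<r-e$.

Choose an associated prime $\mathfrak p\subset R$ of the finitely generated module $V^s(M)$. Let $\mathfrak q=\mathfrak p\cap\Lambda$, with residue field $k$ of characteristic $p\ge0$. Let $n$ be the height of the prime that $\mathfrak p$ defines in $k[u_1,\dots,u_r]$. Put $\varepsilon=1$ if $p>0$ and (TF) holds, and $\varepsilon=0$ otherwise.

The local map $\Lambda_{\mathfrak q}\to R_{\mathfrak p}$ is flat, and its closed fibre is regular of dimension $n$. So [BH, Prop. 1.2.16] gives
$$\operatorname{depth}\,(H^*(F)\otimes_\Lambda R)_{\mathfrak p}=\operatorname{depth}H^*(F)_{\mathfrak q}+n\ge n+\varepsilon .$$
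When $\varepsilon=1$ we have used that $p\in\mathfrak q$ acts injectively on $H^*(F)$. Zero modules have infinite depth. By Proposition 3(b), every $D^j_{\mathfrak p}$ has depth at least $n+\varepsilon$.

Let $Q=\operatorname{coker}(D^{s-1}_{\mathfrak p}\to D^s_{\mathfrak p})$. By minimality of $s$, the sequence
$$0\to D^0_{\mathfrak p}\to\dots\to D^s_{\mathfrak p}\to Q\to0$$
is exact, so $\operatorname{depth}Q\ge n+\varepsilon-s$. But $Q$ contains $V^s(M)_{\mathfrak p}$ and therefore has depth zero. Hence $s\ge n+\varepsilon$, and
$$r-n>e+\varepsilon.\tag{5}$$

The characters $\chi$ with $c_1(\chi)\in\mathfrak p$ form a subgroup $\mathcal L\subset\mathbb Z^r$. Its image spans a subspace of $k^r$ of dimension at most $n$. Let $A\subset T$ be the common kernel of these characters. By duality, $\mathcal L$ consists exactly of the characters trivial on $A$.

If $p=0$, then $\dim A\ge r-n>0$. If $p>0$, then $p$ is not invertible in $\Lambda$ and $\mathcal L\supset p\mathbb Z^r$. In that case $A$ is an elementary abelian $p$-group, and by (5) its rank is at least $r-n>e+\varepsilon\ge d$. In both cases $A\not\subset T_z$.

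So every component of $M^A$ has dimension less than $\dim M$, and $V^s(M^A)=0$ by induction. On the other hand, $c_1(\chi)\notin\mathfrak p$ whenever $\chi|_A\ne1$. By (3), the complexes $D$ for $M$ and $M^A$, formed with the same fan, become isomorphic at $\mathfrak p$. Thus $V^s(M)_{\mathfrak p}=0$, contradicting the choice of $\mathfrak p$. ∎

**Proof of Theorems A and B.** If $e\le1$, only the columns $r-1$ and $r$ can be nonzero. The spectral sequence degenerates and gives
$$0\to (H_T^*(M)/I)^q\xrightarrow{\ \kappa\ }H_T^q(Z)\to H^{r-1}(D)^{q+1}\to0.$$
The last term vanishes if $e=0$.

If $e\le2$, the only differential that can reach column $r$ is $d_2$, which lowers $q$ by one. If also $H^{\rm odd}(M^T)=0$, then $D$ is concentrated in even degrees $q$ by Proposition 3(b), so $d_2=0$. Again $\ker\kappa=I$. Together with Theorem A(3), this proves all the assertions. ∎

## 5. Proof of Theorem C

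Write $\Gamma=\prod_{i=1}^r\mathbb Z/n_i$, where a prime $p$ divides both $n_1$ and $n_2$.

**A Massey product.** Let $N$ be the Heisenberg nilmanifold. It is aspherical, and its fundamental group consists of the integer triples with
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').$$
Its integral cohomology is torsion-free, and $x=[a]$, $y=[b]$ form a basis of $H^1(N;\mathbb Z)$. In group cochains,
$$\delta\tbinom a2=-a\cup a,\qquad \delta\tbinom b2=-b\cup b,\qquad \delta c=-a\cup b.$$
So all products of degree-one classes vanish. Up to sign, the Massey product $\langle x,x,y\rangle$ is the class $m$ of $\binom a2\cup b+a\cup c$. On the subgroup $\{b=0\}\cong\mathbb Z^2$ this restricts to a generator of $H^2$. Hence $m\ne0$ modulo $p$.

The manifold $Y=(N\times S^1)\times(S^1)^2$ is symplectic [Th]. Let $s_1,s_2$ be the degree-one generators of the last two circles, and put
$$\gamma_1=s_1x,\qquad \gamma_2=ys_2,\qquad \lambda=s_1ms_2 .$$
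Multiplying the defining cochains by $s_1$ on the left and $s_2$ on the right shows that $\pm\lambda\in\langle\gamma_1,x,\gamma_2\rangle$. Moreover,
$$\lambda\notin(\gamma_1,\gamma_2)\subset H^*(Y;\mathbb F_p).\tag{6}$$
To see this, restrict to $N\times(S^1)^2$. The coefficient of $s_1s_2$ in a degree-four element of the ideal lies in $xH^1(N)+yH^1(N)=0$, whereas for $\lambda$ it is $m$.

**The manifold.** Take Hermitian line bundles $L_i$ on $Y$ with $c_1(L_i)=\gamma_i$, where $\gamma_i=0$ for $i>2$. Let $M$ be the fibre product over $Y$ of the bundles $\mathbb P(L_i\oplus\mathbb C)$. Let the $i$-th circle of $T=(S^1)^r$ act on $L_i$ with weight $n_i$.

The coupling form [GS], plus a large multiple of the form on $Y$, is symplectic. The action is Hamiltonian, with moment image a box centred at $0$. The level $Z$ is the fibre product of the circle bundles of the $L_i$. It is regular, and all its stabilizers equal $\Gamma$. The equivariant Euler classes $e_i=\gamma_i+n_iu_i$ vanish in $H_T^*(Z;\mathbb Z)$.

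In particular, $\gamma_1$ and $\gamma_2$ vanish in $H_T^*(Z;\mathbb F_p)$. By naturality, the image of $\lambda$ there belongs to $\langle0,x,0\rangle=\{0\}$. Therefore
$$\kappa(\lambda)\in p\,H_T^*(Z;\mathbb Z).\tag{7}$$

As an algebra over $H^*(Y\times BT;\mathbb Z)$, the ring $H_T^*(M;\mathbb Z)$ is generated by the classes dual to the $r$ zero-section divisors. The $i$-th of these restricts to $0$ or $e_i$ on each fixed component, and each fixed component is a copy of $Y$. So restriction to a fixed component defines a ring map
$$\rho:H_T^*(M;\mathbb Z)\to H^*(Y\times BT;\mathbb F_p)/(e_1,\dots,e_r)$$
that is independent of the component. Every $M_\xi$ contains a fixed component, so $\rho(I)=0$. The target is the polynomial ring over $H^*(Y;\mathbb F_p)/(\gamma_1,\gamma_2)$ on those $u_i$ with $p\mid n_i$. By (6), $\rho(\lambda)\ne0$.

It now suffices to find a class $w$ with $p\,\kappa(w)=0$ and $\rho(\lambda w)\neq0$. Then $\lambda w$ lies in $\ker\kappa$ by (7), but not in $I$.

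For $\Gamma=(\mathbb Z/p)^3$, take $w=u_3$, so that $pw=e_3$. The fixed components are copies of $Y$, so (TF) holds.

For general $\Gamma$, replace $Y$ by $Y\times Y'$. Here $Y'$ is the product of $S^1$ with the circle bundle of Euler number $p$ over the two-torus, which is symplectic [Th]. The torsion subgroup of $H^2(Y';\mathbb Z)$ is $\mathbb Z/p$; let $w$ generate it. Then $pw=0$ and $w\ne0$ modulo $p$, so $\rho(\lambda w)\ne0$ by the Künneth formula. ∎

**Remarks.**

1. The examples can be made effective. Take the product with $(\mathbb{CP}^1)^r$, with its standard action, a small symplectic form, and moment map vanishing at a fixed point $o$. The new zero level projects into a tubular neighbourhood of $Z$. So its stabilizers are subgroups of $\Gamma$, and $\lambda w$ still lies in the kernel. Restriction to $M\times\{o\}$ shows that $\lambda w$ still lies outside $I$.

2. Take instead $Y$ a point and all $n_i=p$, so that $Z_{hT}=B(\mathbb Z/p)^r$. Odd-degree classes show that $\kappa$ is not onto for $r=1$ over $\mathbb F_p$, or for $r=2$ over $\mathbb Z$. In both cases $e=1$, so Theorem A(2) is also sharp.

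## 6. Proof of Theorem D

The set $Z_K$ is $K$-invariant and lies in $Z$, and $\partial$ commutes with restriction to it. Hence
$$\partial I\subset\partial(\ker\kappa)\subset\ker\kappa_K.$$
By Theorem A(3), it remains to prove $\ker\kappa_K\subset\partial I$. We may assume that $\Lambda$ is a $\mathbb Z_p$-algebra. In this section we write $\mu=\mu_K$ and $f=|\mu|^2$, and identify $\mathfrak k^*$ with $\mathfrak k$ by an invariant inner product.

**The critical sets** [Ki, §§3–4]. For $\beta$ in the closed positive Weyl chamber, let $L=L_\beta$ be its centralizer and $\mathfrak m=\mathfrak l^\perp$. Let $N_\beta$ be the critical set of $\mu^\beta$ at level $|\beta|^2$. It is a compact Hamiltonian $L$-manifold with moment map $\mu-\beta$; call its zero level $B_\beta$. The critical set of $f$ is a finite disjoint union of sets $C_\beta=K\times_LB_\beta$.

At $x\in B_\beta$, the normal space of $N_\beta$ is a symplectic orthogonal sum $\mathfrak m\cdot x\oplus U_x$ with $U_x\subset\ker d\mu$. The summands are also orthogonal for the Hessian of $\mu^\beta$. This Hessian is negative definite on $\mathfrak m\cdot x$, and on $U_x$ it is half the Hessian of $f$. The negative part of $U$ is the negative bundle $\nu_\beta$ of $f$. Thus $\mathfrak m\oplus\nu_\beta$ is a negative bundle for $\mu^\beta$ along $B_\beta$.

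Let $\operatorname{Ind}_L^K$ denote integration along the complex manifold $K/L$.

**Lemma 6.** Every class in $h_K^*(M)$ that vanishes on $Z_K$ is a finite sum of classes $\operatorname{Ind}_{L_\beta}^K\alpha_\beta$, where $\alpha_\beta\in h^*_{L_\beta}(M)$ vanishes on $M_\beta$.

*Proof.* Fix a critical value $c>0$ and an index $\beta$ with $|\beta|^2=c$. Let $O=K\beta$. The identification $K\times_LM=O\times M$ gives
$$h_L^*(M,\{\mu^\beta<c\})=h_K^*(O\times M,\ (O\times M)\setminus\Omega),\qquad \Omega=\{(\eta,x):\langle\eta,\mu(x)\rangle\ge c\}.$$
By Cauchy–Schwarz, $\Omega$ projects into $\{f\ge c\}$. So integration along $O$ defines a map
$$h_L^*(M,\{\mu^\beta<c\})\to h_K^*(M,\{f<c\}).\tag{8}$$
We claim that, under (1), the image of (8) maps onto the summand belonging to $C_\beta$ and has zero component in the other summands at level $c$.

Let $|\gamma|^2=c$, and pull back along the exponential map $\iota:\mathbb D\nu_\gamma\to M$. Integration along $O$ commutes with this pullback. Off the zero section we have $f\circ\iota<c$. By the equality case of Cauchy–Schwarz, the preimage of $\Omega$ is
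$$\{(\eta,x)\in O\times C_\gamma:\eta=\mu(x)\}.$$
This is empty if $\gamma\ne\beta$, which proves the vanishing.

For $\gamma=\beta$, work $L$-equivariantly over $B_\beta$. The preimage of $\Omega$ is then $\{\beta\}\times B_\beta$. Use the chart $X\mapsto\exp(X)\beta$, $X\in\mathfrak m$, on $O$. By excision, the relative cohomology upstairs is that of the Thom space of $\mathfrak m\oplus\nu_\beta$ over $B_\beta$. Integration along $O$ is the inverse Thom isomorphism for $\mathfrak m$. The pullback from $h_L^*(M,\{\mu^\beta<c\})$ is induced by
$$\phi(X,v)=\exp(-X)\cdot\iota(v).$$

The fibre derivative of $\phi$ identifies $\mathfrak m\oplus\nu_\beta$ with a negative bundle for $\mu^\beta$. On small discs, $\phi$ is therefore equivariantly homotopic, as a map of pairs, to the exponential map of that bundle. The choice of negative bundle does not matter, since any two are homotopic through negative bundles. So, up to Thom isomorphisms, $\phi^*$ is the composite
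$$h_L^*(M,\{\mu^\beta<c\})\to h_L^*(N_\beta)\to h_L^*(B_\beta).$$
Both maps are onto by Lemma 2(a). This proves the claim.

Consequently $h_K^*(M,\{f<c\})$ is generated by the images of the maps (8) and the image of $h_K^*(M,\{f<c'\})$. Apply descending induction on $c$. For the least positive critical value, $\{f<c\}$ deformation retracts onto $Z_K$. Since $M_\beta\subset\{\mu^\beta<|\beta|^2\}$, the lemma follows. ∎

**Passage to ordinary cohomology.** We show that Lemma 6 holds with $H\Lambda$ in place of $h$.

If $\Lambda\supset\mathbb Q$, then Lemma 1 holds for $H\Lambda$, because $[k](x)=kx$ acts injectively. The proofs of Lemmas 2 and 6 then apply unchanged.

Otherwise $p$ is not invertible in $\Lambda$, so the stabilizers on $Z_K$ have order prime to $p$. The compact orbifold $Q=Z_K/K$ has the homotopy type of a finite complex, and $q:(Z_K)_{hK}\to Q$ is a $\mathbb Z_{(p)}$-homology equivalence. Thus $q^*$ is an isomorphism for every $h$ and for $H\Lambda$.

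Apply Lemma 2(a) to the theory $E\wedge Q_+$. The class defined by $q$ and the unit extends to a stable map $(M_{hK})_+\to E\wedge Q_+$. This map induces sections
$$\psi:h_K^*(Z_K)=h^*(Q)\to h_K^*(M),\qquad \psi:H_K^*(Z_K)=H^*(Q)\to H_K^*(M)$$
of restriction, which commute with all $E$-module maps $\theta$. (Compare the splitting in [PT].)

Since $t(K)$ is invertible, there is a homogeneous $u\in R$ with $\partial u=1$. Let $a\in\ker\kappa_K$. By the projection formula, $a=\partial(u\cdot a|_T)$. So $a$ is tame by Proposition 3, say $a=\theta(\alpha)$. The class
$$\alpha'=\alpha-\psi(\alpha|_{Z_K})$$
vanishes on $Z_K$, and $\theta(\alpha')=a-\psi(a|_{Z_K})=a$. Apply Lemma 6 to $\alpha'$, and then apply $\theta$.

In both cases, every $a\in\ker\kappa_K$ has the form
$$a=\sum_\beta\operatorname{Ind}_{L_\beta}^K a_\beta,\qquad a_\beta\in H^*_{L_\beta}(M),\quad a_\beta|_{M_\beta}=0 .$$

**Passage to $T$.** Write the longest Weyl group element as $w_0=w_Lw'$ with lengths adding, where $w_L$ is the longest element for $L=L_\beta$. The divided difference operators on $R$ satisfy $\partial_{w_0}=\partial_{w_L}\partial_{w'}$, and $\partial_{w_0}$ and $\partial_{w_L}$ are, up to sign, integration along $K/T$ and $L/T$ [De]. So, with $\partial u=1$, the class $v_\beta=\pm\partial_{w'}u$ satisfies $\operatorname{Ind}_T^{L}v_\beta=1$. The projection formula gives
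$$\operatorname{Ind}_{L}^Ka_\beta=\pm\,\partial(v_\beta\cdot a_\beta|_T)\in\partial I_\beta .$$
Hence $a\in\partial I$. ∎

The hypothesis on $t(K)$ cannot be dropped. Let $K\times S^1$ act on a point with nonzero moment. Then $1$ lies in the kernel of the Kirwan map, and it lies in the image of $\partial$ only if $t(K)$ is invertible.
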